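\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\bt}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\vp}{\varphi}

\title{Weyl functions of generalised canonical systems
related to matrix string equations: a short proof of the
high energy asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

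\begin{abstract}
We give a short proof of A.~Sakhnovich's theorem on the high energy
asymptotics of the Weyl functions of generalised canonical systems.
It covers the asymptotic formula, the smoothness and uniqueness of the
amplitude, and its convolution identity. The proof rests on Gronwall's
inequality and the Paley--Wiener theorems, and it also gives a sharper
remainder. The transformation operator, which defines the amplitude, is
constructed in the Appendix.
\end{abstract}

\section{Introduction}\label{Intro}
A generalised canonical system on $[0,r]$ is the equation
\begin{equation}\label{I1}
w'(x,\la)=\I\la jH(x)w(x,\la),\qquad
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad m=m_1+m_2,
\end{equation}
with a spectral parameter $\la$ and an $m\times m$ Hamiltonian $H(x)\geq0$.
For $m_1=m_2$, it is equivalent to a usual canonical system (see
\cite{dBr,Rem,SaL2} for the general theory). Throughout the paper, we assume
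that
\begin{gather}
H=\bt^*\bt,\qquad \bt\in\clu^{m_2\times m}[0,r],\label{I2}\\
\bt(x)j\bt(x)^*\equiv0,\qquad \bt'(x)j\bt(x)^*\equiv\I I_{m_2}.\label{I3}
\end{gather}
Here, $\clu^{p\times q}[0,r]$ consists of the $p\times q$ matrix functions
with entries in the Sobolev space $W^{2,2}(0,r)$. This class of systems
contains matrix Schr\"odinger equations and is closely connected with matrix
string equations \cite[Appendix~B]{ALSstring}.

For the scalar Schr\"odinger equation, the first terms of the high energy
expansion of the Weyl function were found by W.N.~Everitt \cite{Ev} and
F.V.~Atkinson \cite{Atk}. B.~Simon \cite{Si0} and F.~Gesztesy and B.~Simon
\cite{GeSi} described this function, up to an exponentially small error, by
the Laplace transform of a so called $A$-amplitude. (The connection with
earlier work of M.G.~Krein is explained in \cite{Langer}.) A.~Sakhnovich
\cite[Theorem~5.1]{ALS21} extended this result to the systems
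\eqref{I1}--\eqref{I3} and discovered a convolution identity for the
corresponding amplitude $\Phi_1$. The inverse problem for $m_1=m_2$ was then
solved in \cite{ALSinv}.

The proof in \cite{ALS21}, which is the only one known to us, has three
substantial ingredients. First, a transformation operator is built as a series
of iterated integrals \cite[Appendix~C]{ALSstring}, and the series is
differentiated termwise to obtain the smoothness of $\Phi_1$. Second, the
fundamental solution is identified with the transfer function of an $S$-node
by the continuous factorisation theorem. Third, the convolution identity is
obtained as a solvability condition for an operator equation, which requires a
description of its solutions.

Our aim is to prove the whole theorem (Theorem~\ref{TmMain} below) without
these ingredients. One substitution turns \eqref{I1} into an equation
$Y''+z^2Y=\g''Z$, where $\la=z^2$ and $Z$ is determined by $Y$ through a
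Volterra equation free of $z$. The estimate of $Y$ which follows is used
twice. It gives the transformation operator, and it shows that one particular
point of the Weyl disk is exactly the Laplace transform of a smooth function.
For negative $\la$, this point is a matrix with orthonormal rows, and this
fact is the convolution identity.

Several ideas are borrowed. The use of one Weyl function with an exact Laplace
representation comes from \cite{Si0}, and our choice of it is the analogue of
the function $m_0$ in \cite[Section~3]{GeSi}, which follows \cite{Atk}.
Deriving transformation operators from the Paley--Wiener theorem is classical
in scattering theory (see, e.g., \cite{ChSa}). The inequality \eqref{P3} and a
unitary factor $u$ appear in \cite{ALSstring}. The integration leading to
\eqref{M3} and the proof of Lemma~\ref{LaU} follow \cite[Section~5]{ALS21}.
All these steps are carried out below, and only textbook results are used
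without proof.

Section~\ref{Prel} contains definitions and the classical facts which we need.
The basic estimate is obtained in Section~\ref{Fund} and applied to a Jost
matrix function in Section~\ref{Jost}. The main theorem is stated and proved
in Section~\ref{HEA}. Appendix~\ref{Sim} deals with the transformation
operator.

{\it Notations.} We write $\BC_+$ for the open upper half-plane, $I_p$ for the
$p\times p$ identity matrix and $I$ for the identity operator. For a matrix
function $f$, the symbol $\|f(x)\|$ means the matrix norm, and
$\|f\|_2^2=\int_0^r\|f(x)\|^2dx$. The space of square integrable
$\BC^p$-valued functions is $L_2^p(0,r)$. Operators in this space act on
matrix functions column by column, and matrices are identified with constant
functions. The blocks of an $m_2\times m$ matrix $X$ are denoted by $X_1$ (the
first $m_1$ columns) and $X_2$ (the last $m_2$ columns). The letter $C$ stands
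for various positive constants depending only on $\bt$ and $r$.

\section{Preliminaries}\label{Prel}
{\bf 1.} Let $W(x,\la)$ be the $m\times m$ solution of \eqref{I1} with
$W(0,\la)=I_m$. Differentiating $W^*jW$, we obtain
\begin{equation}\label{P1}
W(r,\la)^*jW(r,\la)=j-2\Im(\la)\int_0^rW(x,\la)^*H(x)W(x,\la)\,dx.
\end{equation}
In particular, $W^*jW=j$, and so $WjW^*=j$, for real $\la$.

\begin{Dn}[see \cite{ALS21}]
Let $\clp$ be an $m\times m_1$ matrix function, meromorphic in $\BC_+$, such
that $\clp^*\clp>0$ at some point and $\clp^*j\clp\geq0$ at all points of
analyticity. Let $v_1$ consist of the first $m_1$ rows of
$v=W(r,\la)^{-1}\clp(\la)$, and $v_2$ of the remaining rows. Then
$\phi=v_2v_1^{-1}$ is called a Weyl function of \eqref{I1} on $[0,r]$. The set
of all Weyl functions is denoted by $\cln(r)$.
\end{Dn}

By \eqref{P1}, $v^*jv\geq\clp^*j\clp\geq0$. Hence, $v_1$ is invertible outside
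a discrete set, $\phi$ is contractive, and its singularities are removable.
The only property of $\phi$ which we use is that $\phi(\la)$ lies in the Weyl
disk
\begin{equation}\label{P2}
\cld(\la)=\left\{\vp\in\BC^{m_2\times m_1}:\
\begin{bmatrix}I_{m_1}&\vp^*\end{bmatrix}W(r,\la)^*jW(r,\la)
\begin{bmatrix}I_{m_1}\\ \vp\end{bmatrix}\geq0\right\}.
\end{equation}
For $\la\in\BC_+$ and $\vp\in\cld(\la)$, formula \eqref{P1} gives
\begin{equation}\label{P3}
\|\vp\|\leq1,\qquad
\left\|\bt W(\cdot,\la)\begin{bmatrix}I_{m_1}\\ \vp\end{bmatrix}\right\|_2
\leq\frac{C}{\sqrt{\Im(\la)}}.
\end{equation}

{\bf 2.} By \eqref{I3}, the matrix $\bt(x)$ has rank $m_2$ and
$\bt\bt^*=2\bt_2\bt_2^*$. Thus, $\bt_2(x)$ is invertible. Consider the
Volterra operators
\[
(Af)(x)=\int_0^x(t-x)f(t)\,dt,\qquad
(Kf)(x)=\I\bt(x)j\int_0^x\bt(t)^*f(t)\,dt
\]
in $L_2^{m_2}(0,r)$. We note that
\begin{equation}\label{P4}
(I-z^2A)^{-1}I_{m_2}=\cos(zx)I_{m_2},\qquad
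(I-\la K)^{-1}\bt=\bt W(\cdot,\la),
\end{equation}
where the second equality is the integrated form of \eqref{I1} multiplied by
$\bt$.

\begin{Tm}\label{TmE}
There is exactly one bounded operator $E$ in $L_2^{m_2}(0,r)$ such that
\begin{equation}\label{P5}
KE=EA,\qquad EI_{m_2}=\bt_2.
\end{equation}
This operator has a bounded inverse.
\end{Tm}

The proof, which relies only on Section~\ref{Fund} and the Paley--Wiener
theorem, is given in Appendix~\ref{Sim}. We define the {\it amplitude} by
\begin{equation}\label{P6}
\Phi_1=E^{-1}\bt_1.
\end{equation}
At this stage, $\Phi_1$ is only known to be square integrable. Relations
\eqref{P4}--\eqref{P6} imply that
\begin{equation}\label{P7}
\bt W(\cdot,\la)=E(I-\la A)^{-1}\begin{bmatrix}\Phi_1&I_{m_2}\end{bmatrix}.
\end{equation}

\begin{Rk}
The normalised transformation operator of \cite{ALS21} satisfies \eqref{P5}
(see Proposition~A.4 there). By uniqueness, it is our $E$, and so \eqref{P6}
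is the function $\Phi_1$ of \cite{ALS21}.
\end{Rk}

{\bf 3.} We apply the two Paley--Wiener theorems
\cite[Theorems~19.3 and~19.2]{Rud} to the entries of matrix functions.
\begin{itemize}
\item[(PW1)] If $f$ is entire, $f(z)=O(\E^{x|z|})$ and $f\in L_2(\BR)$, then
$f(z)=\int_{-x}^x\E^{\I zt}a(t)\,dt$, where
$2\pi\int_{-x}^x|a|^2=\int_\BR|f|^2$.
\item[(PW2)] If $f$ is holomorphic for $\Im(z)>\eta$ and
$\sup_{y>\eta}\int_\BR|f(s+\I y)|^2ds<\infty$, then
$f(z)=\int_0^\infty\E^{\I zt}a(t)\,dt$, where
$\E^{-\eta t}a(t)\in L_2(0,\infty)$.
\end{itemize}
We also need a standard uniqueness lemma (cf. \cite[Theorem~A.2.2]{Si0}).

\begin{La}\label{LaU}
Let a matrix function $\Delta$ be integrable on $(0,r)$, and let
$\int_0^r\E^{\I zt}\Delta(t)\,dt=O(\E^{\I zr})$ as $z\to\infty$ along the ray
$\arg(z)=\pi/4$. Then $\Delta=0$ almost everywhere.
\end{La}

\begin{proof}
The entire function $\omega(z)=\int_0^r\E^{\I z(t-r)}\Delta(t)\,dt$ has
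exponential type. It is bounded for $\Im(z)\leq0$ and on the given ray. The
ray divides $\BC_+$ into two sectors of opening less than $\pi$, so $\omega$
is bounded in both of them by the Phragm\'en--Lindel\"of theorem. Hence,
$\omega$ is constant. Since $\omega(-\I y)\to0$ as $y\to+\infty$, we have
$\omega\equiv0$, and so $\Delta=0$.
\end{proof}

\section{Fundamental solution}\label{Fund}
The Hamiltonian does not change when $\bt$ is multiplied from the left by a
unitary matrix function, and we begin by using this freedom. Put
$q=\bt'j(\bt')^*=q^*$, and introduce $u$ and $\g$ by
\[
u'=\frac{\I}{2}qu,\qquad u(0)=I_{m_2},\qquad \g=u^*\bt.
\]
Then $u$ is unitary, and $u''$ is square integrable because $q'$ is. Thus,
$\g\in\clu^{m_2\times m}[0,r]$, $H=\g^*\g$ and $\g(0)=\bt(0)$. From
$\g'=u^*(\bt'-\frac{\I}{2}q\bt)$ and \eqref{I3} we get
\begin{equation}\label{F1}
\g j\g^*=0,\qquad \g'j\g^*=\I I_{m_2},\qquad \g'j(\g')^*=0,\qquad
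\g''j\g^*=0.
\end{equation}
Indeed, the third expression equals $u^*(q-\frac12q-\frac12q)u$, and the
fourth equality follows by differentiating the second one.

Now, we set
\begin{equation}\label{F2}
Y(x,z)=\g(x)W(x,z^2),\qquad Z(x,z)=W(x,z^2)+\I j\g(x)^*Y'(x,z),
\end{equation}
where the prime always means differentiation in $x$. Since
$W'=\I z^2j\g^*Y$, the equalities \eqref{F1} give $Y'=\g'W$,
$Y''=\g''W-z^2Y$ and $\g''W=\g''Z$. Therefore,
\begin{equation}\label{F3}
Y''+z^2Y=\g''Z,\qquad Y(0,z)=\bt(0),\qquad Y'(0,z)=\g'(0).
\end{equation}
Furthermore, $Z'=\I j\g^*(z^2Y+Y'')+\I j(\g')^*Y'$, that is,
\begin{equation}\label{F4}
\big(Z-\I j(\g')^*Y\big)'=\I j\g^*\g''Z-\I j(\g'')^*Y.
\end{equation}
The spectral parameter is absent from \eqref{F4}, and the value of
$Z-\I j(\g')^*Y$ at $x=0$ does not depend on it either. Let $Z_0(x)$ be the
solution of $Z_0'=\I j\g^*\g''Z_0$ with this initial value. Finally, put
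\[
c=\bt_2(0)^{-1}\bt_1(0),\qquad
\theta=\begin{bmatrix}I_{m_1}\\-c\end{bmatrix},\qquad
\text{so that}\quad\bt(0)\theta=0.
\]

\begin{La}\label{LaEst}
For $0\leq x\leq r$, $z\in\BC$ and $\sigma=|\Im(z)|$, we have
\begin{align}
\|Z(x,z)\|&\leq C\E^{\sigma x},\label{F5}\\
\|Y(x,z)-\cos(zx)\bt(0)\|&\leq C\E^{\sigma x}/(1+|z|),\label{F6}\\
\big\|\big(Z(x,z)-Z_0(x)\big)\theta\big\|&\leq C\E^{\sigma x}/(1+|z|).
\label{F7}
\end{align}
\end{La}

\begin{proof}
Integration of \eqref{F4} yields
\[
Z-Z_0=\I j(\g')^*Y+\I j\int_0^x\big(\g^*\g''(Z-Z_0)-(\g'')^*Y\big)\,dt.
\]
We multiply this from the right by any constant matrix $M$ with $m$ rows.
Since $\g,\g'$ are bounded and $\g''$ is integrable, Gronwall's inequality
gives
\begin{equation}\label{F8}
\big\|\big(Z(x,z)-Z_0(x)\big)M\big\|\leq C\max_{t\leq x}\|Y(t,z)M\|.
\end{equation}
On the other hand, \eqref{F3} means that
\begin{equation}\label{F9}
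Y=\cos(zx)\bt(0)+\frac{\sin(zx)}{z}\g'(0)
+\int_0^x\frac{\sin(z(x-t))}{z}\g''(t)Z(t,z)\,dt,
\end{equation}
and for $0\leq x\leq r$ we have
\begin{equation}\label{F10}
|\cos(zx)|\leq\E^{\sigma x},\qquad
|\sin(zx)/z|\leq(1+r)\E^{\sigma x}/(1+|z|).
\end{equation}
Let $\mu(x)=\max_{t\leq x}\E^{-\sigma t}\|Y(t,z)\|$. By \eqref{F8} with
$M=I_m$, we have $\|Z(x,z)\|\leq C\E^{\sigma x}(1+\mu(x))$. Then \eqref{F9}
and \eqref{F10} show that
\[
\mu(x)\leq C+C\int_0^x\|\g''(t)\|\,\mu(t)\,dt.
\]
Hence, $\mu\leq C$ by Gronwall's inequality, and \eqref{F5} follows. Inserting
\eqref{F5} into \eqref{F9}, we obtain \eqref{F6}. As $\bt(0)\theta=0$, the
estimate \eqref{F7} follows from \eqref{F6} and from \eqref{F8} with
$M=\theta$.
\end{proof}

\section{Jost matrix function}\label{Jost}
The boundary condition $Y'=\I zY$ at $x=r$ leads to the $m_2\times m$ entire
matrix function
\begin{equation}\label{J1}
F(z)=\E^{\I zr}B(z)W(r,z^2),\qquad B(z)=\g'(r)-\I z\g(r).
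\end{equation}
According to \eqref{F3}, the derivative of $\E^{\I zx}(Y'-\I zY)$ equals
$\E^{\I zx}\g''Z$. Thus,
\begin{equation}\label{J2}
F(z)=\g'(0)-\I z\bt(0)+\int_0^r\E^{\I zt}\g''(t)Z(t,z)\,dt.
\end{equation}
Moreover, \eqref{F1} implies that
\begin{equation}\label{J3}
B(z)jB(z)^*=-2\Re(z)I_{m_2}.
\end{equation}

\begin{Pn}\label{PnJ}
There is $\eta>0$ such that $\psi(z)=-F_2(z)^{-1}F_1(z)$ is defined for
$\Im(z)>\eta$ and has the following properties.
\begin{itemize}
\item[{\rm(a)}] $\psi(z)=\I z\int_0^\infty\E^{\I zt}\Psi(t)\,dt$, where
$\Psi\in\clu^{m_2\times m_1}[0,\ell]$ for every $\ell>0$ and
$\|\Psi(t)\|+\|\Psi'(t)\|\leq C\E^{\eta t}$.
\item[{\rm(b)}] $\psi(z)\in\cld(z^2)$ if, in addition, $\Re(z)>0$.
\item[{\rm(c)}] $\int_0^\xi\Psi(\xi-t)\Psi(t)^*dt=\xi I_{m_2}$ for all
$\xi\geq0$.
\end{itemize}
\end{Pn}

\begin{proof}
(a) By \eqref{J2} and \eqref{F5}, we have $F_2(z)=-\I z\bt_2(0)+O(1)$ in
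$\BC_+$. Hence, for a sufficiently large $\eta$, the matrix $F_2(z)$ is
invertible when $\Im(z)>\eta$, and
\[
-\I zF_2(z)^{-1}=\bt_2(0)^{-1}+O(1/z)
\]
uniformly in this half-plane. There, by \eqref{J2} and \eqref{F7}, we also
have
\[
F(z)\theta=\g'(0)\theta+\int_0^r\E^{\I zt}\g''(t)Z_0(t)\theta\,dt+O(1/z).
\]
Since $\psi+c=-F_2^{-1}F\theta$, multiplication of these two relations gives
\[
\I z\big(\psi(z)+c\big)=d+h(z),\qquad d=\bt_2(0)^{-1}\g'(0)\theta,
\]
where $h$ is holomorphic and
\[
h(z)=\int_0^r\E^{\I zt}\bt_2(0)^{-1}\g''(t)Z_0(t)\theta\,dt+O(1/z).
\]
Both terms on the right have uniformly bounded $L_2$ norms on the lines
$\Im(z)=y>\eta$. For the first term, this is Plancherel's theorem, because
$\g''$ is square integrable. By (PW2),
$h(z)=\int_0^\infty\E^{\I zt}a(t)\,dt$ with $\E^{-\eta t}a(t)$ square
integrable. The function
\[
\Psi(t)=c+t\,d+\int_0^t(t-s)a(s)\,ds
\]
has the stated smoothness and growth, and two integrations by parts show that
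\[
\I z\int_0^\infty\E^{\I zt}\Psi(t)\,dt=-c+\frac{d+h(z)}{\I z}=\psi(z).
\]

(b) For $\Re(z)>0$, formula \eqref{J3} says that the columns of $jB(z)^*$ span
an $m_2$-dimensional subspace on which the form $w^*jw$ is negative definite.
Since $j$ has only $m_2$ negative eigenvalues, the form is nonnegative on the
$j$-orthogonal complement of this subspace, that is, on $\ker B(z)$. By the
definition of $\psi$, the columns of
$W(r,z^2)\left[\begin{smallmatrix}I_{m_1}\\ \psi(z)\end{smallmatrix}\right]$
lie in $\ker B(z)$. This proves (b).

(c) Let $z=\I y$, where $y>\eta$. Then $z^2$ is real, so $WjW^*=j$, and
\eqref{J1} and \eqref{J3} give $FjF^*=0$. In other words,
$F_1F_1^*=F_2F_2^*$, or
\[
\psi(\I y)\psi(\I y)^*=I_{m_2}.
\]
In view of (a), this means that
\[
\int_0^\infty\E^{-y\xi}\int_0^\xi\Psi(\xi-t)\Psi(t)^*dt\,d\xi
=y^{-2}I_{m_2}=\int_0^\infty\E^{-y\xi}\,\xi I_{m_2}\,d\xi.
\]
Now, (c) follows from the uniqueness theorem for the Laplace transform.
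\end{proof}

\section{High energy asymptotics of the Weyl functions}\label{HEA}
Let $\Re(z)>0$, $\Im(z)\geq1$ and $\vp\in\cld(z^2)$. By \eqref{P3}, \eqref{P7}
and the boundedness of $E^{-1}$,
\begin{equation}\label{M1}
\|g\|_2\leq C\big/\sqrt{\Im(z^2)}\qquad\text{for}\quad
g=(I-z^2A)^{-1}(\Phi_1+\vp).
\end{equation}
The function $G=-Ag$ solves $G''+z^2G=\Phi_1+\vp$ with $G(0)=G'(0)=0$. Hence,
\[
\int_0^rg(x)\,dx=G'(r)
=\int_0^r\cos(z(r-t))\Phi_1(t)\,dt+\frac{\sin(zr)}{z}\vp.
\]
Multiplying by $-2\I z\E^{\I zr}$, we arrive at
\begin{align*}
\vp-\I z\int_0^r\E^{\I zt}\Phi_1(t)\,dt
=\E^{\I zr}\Big(\E^{\I zr}\vp
&+\I z\int_0^r\E^{\I z(r-t)}\Phi_1(t)\,dt\\
&-2\I z\int_0^rg(x)\,dx\Big).
\end{align*}
The first term in the brackets has norm at most $1\leq|z|/\sqrt{\Im(z)}$. The
other two are estimated by the Cauchy--Schwarz inequality and \eqref{M1}. The
result is
\begin{equation}\label{M3}
\Big\|\vp-\I z\int_0^r\E^{\I zt}\Phi_1(t)\,dt\Big\|
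\leq C\left(\frac{1}{\sqrt{\Im(z)}}+\frac{1}{\sqrt{\Im(z^2)}}\right)
|z|\,\E^{-r\Im(z)}.
\end{equation}
We can now prove \cite[Theorem~5.1]{ALS21}.

\begin{Tm}\label{TmMain}
Suppose that the system \eqref{I1} satisfies \eqref{I2} and \eqref{I3}, and
define $\Phi_1$ by \eqref{P6}. Then, for every $\phi\in\cln(r)$,
\begin{equation}\label{M4}
\phi(z^2)=\I z\int_0^r\E^{\I zt}\Phi_1(t)\,dt
+\left(o(1)+\frac{1}{\sqrt{\Im(z^2)}}\right)|z|\,O(\E^{\I zr})
\end{equation}
as $\Im(z)\to\infty$, $\Re(z)>0$. The amplitude $\Phi_1$ belongs to
$\clu^{m_2\times m_1}[0,r]$, and
\begin{equation}\label{M5}
\int_0^\xi\Phi_1(\xi-t)\Phi_1(t)^*dt=\xi I_{m_2}\qquad(0\leq\xi\leq r).
\end{equation}
Any integrable matrix function which can replace $\Phi_1$ in \eqref{M4}, for
some $\phi\in\cln(r)$, equals $\Phi_1$ almost everywhere on $(0,r)$.
\end{Tm}

\begin{proof}
Formula \eqref{M4} is \eqref{M3} with $\vp=\phi(z^2)$. On the ray
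$\arg(z)=\pi/4$, the remainders in \eqref{M3} and \eqref{M4} are
$O(z\E^{\I zr})$. Thus, the last assertion follows from Lemma~\ref{LaU}
applied to the difference of the two amplitudes.

By Proposition~\ref{PnJ}(b), we may also take $\vp=\psi(z)$ in \eqref{M3}. By
Proposition~\ref{PnJ}(a) and one integration by parts,
\begin{equation}\label{M6}
\psi(z)-\I z\int_0^r\E^{\I zt}\Psi(t)\,dt
=-\E^{\I zr}\Psi(r)-\int_r^\infty\E^{\I zt}\Psi'(t)\,dt=O(\E^{\I zr})
\end{equation}
uniformly for $\Im(z)\geq\eta+1$. Comparing \eqref{M3} with \eqref{M6}, we see
that Lemma~\ref{LaU} applies to $\Delta=\Phi_1-\Psi$. Hence, $\Phi_1=\Psi$ on
$[0,r]$. The smoothness of $\Phi_1$ and the identity \eqref{M5} are now parts
(a) and (c) of Proposition~\ref{PnJ}.
\end{proof}

\begin{Rk}
The remainder in \eqref{M4} can be improved. Let $\Re(z)>0$ and
$\Im(z)\geq\eta+1$. Subtracting the functions $g$ from \eqref{M1} which
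correspond to $\phi(z^2)$ and to $\psi(z)$, and using \eqref{P4}, we get
\[
\|\cos(z\,\cdot)\|_2\,\|\phi(z^2)-\psi(z)\|\leq C\big/\sqrt{\Re(z)\Im(z)}.
\]
Since $|\cos(zx)|\geq\sinh(x\Im(z))$, the first factor is at least
$\E^{r\Im(z)}/(C\sqrt{\Im(z)})$. Together with \eqref{M6}, this gives
\[
\Big\|\phi(z^2)-\I z\int_0^r\E^{\I zt}\Phi_1(t)\,dt\Big\|
\leq C\left(1+\frac{1}{\sqrt{\Re(z)}}\right)\E^{-r\Im(z)}.
\]
\end{Rk}

\begin{Ee}
Let $m_1=m_2=p$ and
$\bt(x)=\frac{1}{\sqrt2}\begin{bmatrix}(1+\I x)I_p&(1-\I x)I_p\end{bmatrix}$.
Then $\g=\bt$ and $\g''=0$, so that $F(z)=\bt'(0)-\I z\bt(0)$ by \eqref{J2}.
It follows that
\[
\psi(z)=\frac{1-z}{1+z}I_p,\qquad \Phi_1(t)=(2\E^{\I t}-1)I_p,
\]
in agreement with \cite[Example~6.5]{ALS21}.
\end{Ee}

\appendix
\section{Linear similarity transformation}\label{Sim}
\begin{proof}[Proof of Theorem~\ref{TmE}]
For fixed $x$, the function $R(x,z)=Y_2(x,z)-\cos(zx)\bt_2(0)$ is entire and
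even in $z$. By \eqref{F6}, it satisfies the conditions of (PW1), and its
$L_2(\BR)$ norm is bounded uniformly in $x$. Therefore,
\begin{equation}\label{A1}
R(x,z)=\int_0^x\cle(x,t)\cos(zt)\,dt,\qquad
\int_0^x\|\cle(x,t)\|^2dt\leq C.
\end{equation}
By \eqref{F6} and dominated convergence, $R(x,\cdot)$ depends continuously on
$x$ in $L_2(\BR)$, so $\cle$ can be chosen jointly measurable. We set
\[
(Ef)(x)=u(x)\Big(\bt_2(0)f(x)+\int_0^x\cle(x,t)f(t)\,dt\Big).
\]
Then $E=u\bt_2(0)(I+T)$, where $\|(Tf)(x)\|^2\leq C\int_0^x\|f(t)\|^2dt$ by
\eqref{A1}. Iteration gives $\|T^n\|^2\leq(Cr)^n/n!$. Hence, $E$ is bounded
and has a bounded inverse.

By \eqref{A1}, $E$ maps $\cos(zx)I_{m_2}$ to $uY_2$, which is the second block
of $\bt W(\cdot,z^2)$. In view of \eqref{P4}, this means that
\[
E(I-z^2A)^{-1}I_{m_2}=(I-z^2K)^{-1}\bt_2.
\]
Comparing the Taylor coefficients at $z=0$, we obtain
\begin{equation}\label{A2}
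EA^nI_{m_2}=K^n\bt_2\qquad(n\geq0).
\end{equation}
The columns of the functions $A^nI_{m_2}=(-1)^nx^{2n}I_{m_2}/(2n)!$ span a
dense subspace of $L_2^{m_2}(0,r)$, and \eqref{A2} shows that $KE=EA$ on this
subspace. Thus, \eqref{P5} holds. Conversely, \eqref{P5} implies \eqref{A2},
and \eqref{A2} determines a bounded operator uniquely.
\end{proof}

\end{document}
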